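\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\filcenter\scshape\large}{\thesection.\;}{0em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.\;}{0em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\title{Prescribing Scalar Curvature up to an Additive Constant\\ on Closed Symplectic Manifolds}
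\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which functions on a closed symplectic manifold $(M,\omega)$ of dimension at least four are Riemannian scalar curvatures of $\omega$-compatible metrics. Using an additively normalised curvature flow, we show that every function whose mean lies below a sharp constant $\sigma(\omega)$ occurs, whatever its sign or size. In particular, compatible metrics of constant scalar curvature always exist. If $\omega$ is the form of a K\"ahler metric of constant scalar curvature, we prove that Blair's integral inequality is the only obstruction, including the case of equality, where the solutions are K\"ahler. We also establish the Kazdan--Warner trichotomy for almost K\"ahler metrics, a problem raised by Kim and Sung.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a closed, connected symplectic manifold of dimension $2n\ge4$. A Riemannian metric $g$ is \emph{compatible} with $\omega$, or \emph{almost K\"ahler}, if $g=\omega(\cdot,J\cdot)$ for an almost complex structure $J$. We write $\cM(\omega)$ for the set of smooth compatible metrics and $S_g$ for the scalar curvature of the Levi-Civita connection of $g$. In this setting the problem of Kazdan and Warner is to describe
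\[
\cS(\omega):=\{S_g\mid g\in\cM(\omega)\}\subset C^\infty(M).
\]

All compatible metrics have the volume form $d\mu=\omega^n/n!$. Let $V$ be the total volume and $\bar f:=V^{-1}\int_Mf\,d\mu$. The role of the Gauss--Bonnet theorem is played by an identity of Blair \cite{Bla} (see also \cite[Section 2]{AD}):
\begin{equation}\label{blair}
\int_MS_g\,d\mu+E(g)=\hat SV,\qquad\text{where}\quad E(g):=\frac14\int_M|\nabla^gJ|_g^2\,d\mu,\quad \hat S:=\frac{4\pi\,c_1\cdot[\omega]^{n-1}}{(n-1)!\,V}.
\end{equation}
The \emph{energy} $E(g)$ vanishes exactly for K\"ahler metrics. Hence every $f\in\cS(\omega)$ satisfies
\begin{equation}\label{necessary}
\bar f\le\hat S,
\end{equation}
and in the case of equality only K\"ahler metrics can have scalar curvature $f$.

For unrestricted metrics on a closed manifold of dimension at least three, Kazdan and Warner \cite{KW1,KW2} showed that there are just three possibilities. The scalar curvature functions are all functions, or the somewhere negative functions together with zero, or the somewhere negative functions alone. Kim and Sung \cite{KS2} posed the problem of obtaining such a classification for almost K\"ahler metrics. They proved that a function which is somewhere negative \emph{and somewhere zero} lies in $\cS(\omega')$ for some $\omega'$ deformation equivalent to $\omega$. Earlier they had studied deformations of constant scalar curvature almost K\"ahler metrics on K\"ahler manifolds \cite{KS1}, and Kim \cite{Kim} had constructed compatible metrics of negative scalar curvature on all closed symplectic manifolds of dimension at least four. These results do not allow one to prescribe a given negative function. To our knowledge it was open whether $\cS(\omega)$ always contains a constant.

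Without the compatibility condition, scalar curvature is easy to decrease. Lohkamp \cite{Loh} did so by almost prescribed amounts with $C^0$-small perturbations, and Wan \cite{Wan} recently approximated metrics with $S_g\ge\kappa$ by metrics with $S_g\equiv\kappa$. In \cite{Wan}, the passage from an approximate to an exact solution is made by a conformal change. This tool is lost here, because a conformal class contains at most one element of $\cM(\omega)$. Even multiplication by a constant changes $\omega$.

Our formulation of the problem follows that of Borer, Elbau and Weth \cite{BEW} for surfaces of negative Euler characteristic. In place of the usual target $\alpha f$ of the prescribed Gauss curvature flow they use $f+\lambda$, where $\lambda$ is determined by a prescribed area $A$, and this frees the problem from all sign conditions on $f$. We carry this additive normalisation over to $\cM(\omega)$. The volume form is now fixed automatically, and \eqref{blair} shows that the quantity which determines $\lambda$ is the energy. Thus, given $f$ and $A\ge0$, we look for $g\in\cM(\omega)$ with
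\begin{equation}\label{problem}
E(g)=A\quad\text{and}\quad S_g=f+\lambda,\qquad\text{where necessarily}\quad\lambda=\hat S-\bar f-\frac AV .
\end{equation}
For large $A$ the defect $S_{g_0}-f-\lambda$ of a background metric $g_0$ is positive. It can then serve as the squared amplitude of a rapid oscillation of the metric, and we let this amplitude evolve until the defect is removed exactly. Positivity turns out to be needed only for local averages of the defect. After mixing $f$ by symplectomorphisms, we therefore obtain a threshold for $A$ which does not depend on $f$.

The conformal estimates of \cite{BEW} have no counterpart here, and our analysis has other sources. The oscillations go back to Nash \cite{Nas}, and their effect on curvature is familiar from high-frequency gravitational waves \cite{Bur}. Absorbing errors into the amplitude at a fixed frequency is in the spirit of K\"all\'en \cite{Kal}. Composing $f$ with diffeomorphisms is the device of \cite{KW1,KW2}. Since our diffeomorphisms preserve $\mu$, we have to work with weak convergence where Kazdan and Warner have convergence in $L^p$.

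Section \ref{sec:flow} introduces the flow and computes its curvature, and Section \ref{sec:main} contains the statements of the results. Two lemmas on the static problem are proved in Section \ref{sec:static}. They are combined with the analysis of the flow in Section \ref{sec:proofs}. The appendix supplies two facts about linear operators.

Throughout, $p>2n$ is a fixed finite exponent. The symbol $*$ stands for a contraction of tensors, and $C$ for a positive constant which may change from line to line.

\section{A Flow with Additive Normalisation and its Basic Properties}\label{sec:flow}

Fix $g_0\in\cM(\omega)$ with almost complex structure $J_0$. Norms, curvature and the connection $\nabla$ refer to $g_0$, which we also use to identify $2$-tensors with endomorphisms. Let $\cV$ be the bundle of symmetric endomorphisms which anticommute with $J_0$. The orthogonal projection of a symmetric tensor $T$ to $\cV$ is $T^-=\frac12(T-T(J_0\cdot,J_0\cdot))$. For a section $b$ of $\cV$ we have $(J_0\e^b)^2=-1$, so the metric
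\[
g_b:=g_0(\e^b\cdot,\cdot)=\omega(\cdot,J_0\e^b\cdot)
\]
is compatible with $\omega$. For symmetric tensors $T$ and functions $u$ we put
\[
DT:=\nabla_i\nabla_jT^{ij},\qquad D^*u:=(\nabla^2u)^-,\qquad L:=DD^*.
\]
The operator $L$ is self-adjoint and nonnegative. It is elliptic, with principal symbol $|(\xi\otimes\xi)^-|^2=\frac12|\xi|^4$.

\begin{lemma}\label{expansion}
With $Q(\nabla b):=-\frac14|\nabla b|^2+\frac12\nabla_ib_{jl}\nabla_jb_{il}$ we have
\begin{equation}\label{Sexp}
S_{g_b}=S_{g_0}+Db-\tfrac12D(b^2)+Q(\nabla b)+R_0*b+R_1*b*\nabla b*\nabla b+R_2*b*b*\nabla^2b,
\end{equation}
where the tensors $R_i=R_i(x,b)$ are smooth. The linearisation at $b=0$ is $Pb:=Db-\langle\Ric,b\rangle$.
\end{lemma}

\begin{proof}
Let $\Gamma^l_{ij}=\frac12g_b^{lq}\bigl(\nabla_i(g_b)_{jq}+\nabla_j(g_b)_{iq}-\nabla_q(g_b)_{ij}\bigr)$ be the difference of the two Levi-Civita connections. The volume forms agree, so $\Gamma^l_{lj}=0$, and the Ricci tensor of $g_b$ is $\Ric_{ij}+\nabla_l\Gamma^l_{ij}-\Gamma^l_{iq}\Gamma^q_{jl}$. Moreover $\nabla_lg_b^{ij}=-\Gamma^i_{lq}g_b^{qj}-\Gamma^j_{lq}g_b^{iq}$, and in particular $g_b^{ij}\Gamma^l_{ij}=-\nabla_ig_b^{il}$. Taking the trace gives
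\[
S_{g_b}=g_b^{ij}\Ric_{ij}-\nabla_i\nabla_jg_b^{ij}+g_b^{ij}\Gamma^l_{iq}\Gamma^q_{jl}.
\]
Now insert $(g_b^{ij})=\e^{-b}=1-b+\frac12b^2-\dots$. The quadratic part of the last term is $Q(\nabla b)$.
\end{proof}

The next lemma provides an oscillation which lowers the scalar curvature by one. It is the step which requires $n\ge2$.

\begin{lemma}\label{waves}
There is $C>0$ such that for every $k\ge1$ there are smooth sections $w,c$ of $\cV$ with
\begin{gather}
|\nabla^lw|\le Ck^{l-1},\qquad|\nabla^lc|\le Ck^{l-2}\qquad\text{for }l=0,1,2,\label{w1}\\
|\Div w|+|Dw|\le Ck^{-1},\qquad|\nabla\Div w|\le C,\label{w2}\\
\bigl|Dc-\tfrac12D(w^2)+Q(\nabla w)+1\bigr|\le Ck^{-1}.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Call a function \emph{oscillatory} if it is a finite sum $\eta=\sum\re(a\e^{\ii k\varphi})$, where the smooth functions $a,\varphi$ do not depend on $k$, and $\varphi$ is real and without critical points near the support of $a$. The section
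\[
T_\eta:=-2k^{-2}\sum\re(a\e^{\ii k\varphi})\,|d\varphi|^{-4}(d\varphi\otimes d\varphi)^-
\]
of $\cV$ then satisfies $|\nabla^lT_\eta|\le Ck^{l-2}$ for $l\le2$, and $DT_\eta=\eta+O(k^{-1})$.

Cover $M$ by coordinate balls $U_1,\dots,U_N$, each relatively compact in a chart, and choose $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j^2=1$. Let $\psi_j$ be a nonzero multiple of a coordinate function on $U_j$. Choosing the multiples successively, we arrange that $\inf|d\psi_j|>\sup|d\psi_i|$ for $i<j$. Then $\psi_i\pm\psi_j$ has no critical point in $U_i\cap U_j$ for $i\ne j$.

Since $n\ge2$ and $U_j$ is contractible, there is a unit vector field $e_j$ on $U_j$ orthogonal to $\nabla\psi_j$ and $J_0\nabla\psi_j$. Put
\[
Z_j:=(e_j+\ii J_0e_j)\otimes(e_j+\ii J_0e_j),\qquad W_j(t):=\re(\e^{\ii t}Z_j)\in\cV .
\]
The endomorphism $W_j(t)$ is a reflection on the span of $e_j,J_0e_j$ and vanishes on its orthogonal complement. Hence $W_j(t)^2$ does not depend on $t$. Also $|W_j'(t)|^2=2$ and $Z_j\nabla\psi_j=0$. Define
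\[
w_0:=k^{-1}\sum_jr_jW_j(k\psi_j),\qquad r_j:=\sqrt2\,\chi_j/|d\psi_j|.
\]
Because $Z_j\nabla\psi_j=0$, we have $\Div w_0=k^{-1}\sum_j\re\bigl(\e^{\ii k\psi_j}\Div(r_jZ_j)\bigr)$. Consequently $Dw_0=\eta_1+O(k^{-1})$ with $\eta_1$ oscillatory, and $w:=w_0-T_{\eta_1}$ satisfies its bounds in \eqref{w1} and \eqref{w2}.

Replacing $w$ by $w_0$ changes $-\frac12D(w^2)+Q(\nabla w)$ by $O(k^{-1})$. Expand the resulting expression as a double sum over $i,j$. The term with $i=j$ equals
\[
Q\bigl(r_j\,d\psi_j\otimes W_j'(k\psi_j)\bigr)+O(k^{-1})=-\tfrac12r_j^2|d\psi_j|^2+O(k^{-1})=-\chi_j^2+O(k^{-1}).
\]
Up to $O(k^{-1})$, the terms with $i\ne j$ add up to an oscillatory function $\eta_2$ with phases $\psi_i\pm\psi_j$. So $c:=-T_{\eta_2}$ has the required properties.
\end{proof}

For $\eps\in(0,1]$ we take $w,c$ from Lemma \ref{waves} with $k=\eps^{-3}$. To a positive function $u\in W^{4,p}(M)$ we associate
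\begin{equation}\label{ansatz}
b(u):=\sqrt u\,w+u\,c-\eps^4D^*u,\qquad g[u]:=g_{b(u)}.
\end{equation}
The operator $H_\eps:=1+\eps^4L$ is an isomorphism from $W^{4,p}(M)$ to $L^p(M)$. Given $f\in C^\infty(M)$ and $A>0$, we define $\lambda$ by \eqref{problem} and consider the flow
\begin{equation}\label{flow}
H_\eps\,\partial_tu=S_{g[u]}-f-\lambda,\qquad u(0)=u_0:=H_\eps^{-1}(S_{g_0}-f-\lambda).
\end{equation}
We write $j_\eps u:=(u,\eps\nabla u,\eps^2\nabla^2u,\eps^3\nabla^3u)$. For $R>1$, let $\mathcal Y_R$ be the fibrewise convex set of all $y=(y_0,\dots,y_3)\in\bigoplus_{l=0}^3(T^*M)^{\otimes l}$ with $y_0\ge1/R$ and $|y|\le R$.

\begin{proposition}\label{properties}
The flow \eqref{flow} has the following properties.
\begin{enumerate}
\item All metrics $g[u(t)]$ are compatible with $\omega$, so they have the volume form $d\mu$.
\item Adding a constant to $f$ does not change \eqref{flow}.
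\item If $u$ is smooth and stationary for the evolution equation, then $g[u]$ solves \eqref{problem}.
\item For $R>1$ and $\eps\le\eps_1(R)$ there are smooth maps $F_\eps,G_\eps$ on $\mathcal Y_R$, bounded together with their first $y$-derivatives by a constant $C(R)$, such that
\begin{equation}\label{key}
S_{g[u]}=S_{g_0}-H_\eps u+\mathcal E(u),\qquad\mathcal E(u):=\eps F_\eps(x,j_\eps u)+\eps\bigl\langle G_\eps(x,j_\eps u),\eps^4\nabla^4u\bigr\rangle,
\end{equation}
whenever $j_\eps u$ takes its values in $\mathcal Y_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
1.\ holds because $b(u)$ is a section of $\cV$, 2.\ follows from the definition of $\lambda$, and 3.\ follows from \eqref{blair}.

4. In this proof, $O(\eps^m)$ denotes $\eps^m$ times a smooth tensor-valued function of $(x,j_\eps u)$ which is bounded on $\mathcal Y_R$, together with its first $y$-derivatives, uniformly in $\eps$. We write $O^*(\eps^m)$ for $O(\eps^m)+O(\eps^m)*\eps^4\nabla^4u$. Orders add in products with at most one starred factor.

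Split $b=b(u)$ as $b=v+z$ with $v=\sqrt u\,w$ and $z=uc-\eps^4D^*u$. For $l\le2$, both $\nabla^lu$ and $\nabla^l\sqrt u$ are $O(\eps^{-l})$. Hence \eqref{w1} and \eqref{w2} give
\begin{gather*}
v=O(\eps^3),\qquad\nabla v=\sqrt u\,\nabla w+O(\eps^2),\qquad\nabla^2v=O(\eps^{-3}),\qquad\nabla\Div v=O(\eps^{-1}),\\
z=O(\eps^2),\qquad\nabla z=O(\eps),\qquad\nabla^2z=O^*(1).
\end{gather*}
In particular $b=O(\eps^2)$, $\nabla b=O(1)$ and $\nabla^2b=O^*(\eps^{-3})$. So the last three terms of \eqref{Sexp} are $O^*(\eps)$. Moreover $Q(\nabla b)=u\,Q(\nabla w)+O(\eps)$.

The rule $D(\phi T)=\phi DT+2\langle d\phi,\Div T\rangle+\langle\nabla^2\phi,T\rangle$, together with \eqref{w1} and \eqref{w2}, yields
\[
Dv=O(\eps),\qquad Dz=u\,Dc-\eps^4Lu+O(\eps^2),\qquad D(v^2)=u\,D(w^2)+O(\eps^2).
\]
Clearly $D(z^2)=O^*(\eps^2)$. In the mixed term, one of the two derivatives is always contracted with $v$. After commuting derivatives we therefore get
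\[
D(vz+zv)=2\langle z,\nabla\Div v\rangle+\mathrm{Rm}*z*v+\nabla z*\nabla v+v*\nabla^2z=O^*(\eps).
\]
Inserting all this into \eqref{Sexp}, we find
\[
S_{g[u]}=S_{g_0}-\eps^4Lu+u\bigl(Dc-\tfrac12D(w^2)+Q(\nabla w)\bigr)+O^*(\eps),
\]
and \eqref{key} follows from \eqref{w3}.
\end{proof}

\section{Main Results}\label{sec:main}

We define
\[
\sigma(\omega):=\sup_{g\in\cM(\omega)}\min_MS_g,\qquad A_0(\omega):=V\bigl(\hat S-\sigma(\omega)\bigr).
\]
By \eqref{blair} we have $-\infty<\sigma(\omega)\le\hat S$, so $0\le A_0(\omega)<\infty$.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a closed, connected symplectic manifold of dimension at least four. For every $A>A_0(\omega)$ and every $f\in C^\infty(M)$, problem \eqref{problem} has a solution $g\in\cM(\omega)$. Equivalently,
\[
\{f\in C^\infty(M)\mid\bar f<\sigma(\omega)\}\subset\cS(\omega).
\]
In particular, every constant less than $\sigma(\omega)$ is the scalar curvature of a compatible metric.
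\end{theorem}

The threshold is sharp, since no constant greater than $\sigma(\omega)$ lies in $\cS(\omega)$. In the following situation we can also reach $A=0$, and this determines $\cS(\omega)$ completely.

\begin{theorem}\label{thm:kahler}
Suppose that $\cM(\omega)$ contains a K\"ahler metric of constant scalar curvature. Then \eqref{problem} is solvable for every $A\ge0$ and every $f\in C^\infty(M)$, that is,
\[
\cS(\omega)=\{f\in C^\infty(M)\mid\bar f\le\hat S\}.
\]
For $A=0$ the solution is K\"ahler, and its complex structure can be chosen to be the image of the given one under a diffeomorphism isotopic to the identity.
\end{theorem}

This covers, for example, flat tori, projective spaces and all other K\"ahler--Einstein manifolds. The next result locates the solutions inside $\cM(\omega)$.

\begin{theorem}\label{thm:closure}
Let $f\in C^\infty(M)$. A metric $g_0\in\cM(\omega)$ is a uniform limit of metrics in $\cM(\omega)$ with scalar curvature $f$ if and only if $f\le S_{g_0}$. In particular, every smooth function lying below an element of $\cS(\omega)$ belongs to $\cS(\omega)$.
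\end{theorem}

We now let the symplectic form vary, first by scaling only and then as in the problem of Kim and Sung.

\begin{corollary}\label{cor:scaling}
Let $c_1\cdot[\omega]^{n-1}\le0$. A function $f\in C^\infty(M)$ is the scalar curvature of a non-K\"ahler metric compatible with a positive multiple of $\omega$ if and only if $\bar f<0$.
\end{corollary}

\begin{theorem}\label{thm:trichotomy}
Let $\Omega$ be a nonempty set of symplectic forms on $M$ which is invariant under positive rescaling and under diffeomorphisms isotopic to the identity, for instance a deformation class. Then $\cS(\Omega):=\bigcup_{\omega\in\Omega}\cS(\omega)$ consists of
\begin{enumerate}
\item[(a)] all smooth functions, or
\item[(b)] the somewhere negative smooth functions and the zero function, or
\item[(c)] the somewhere negative smooth functions.
\end{enumerate}
Case (a) occurs exactly if $\sigma(\omega)>0$ for some $\omega\in\Omega$.
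\end{theorem}

\begin{corollary}\label{cor:four}
Let $\dim M=4$, and let $\Omega$ be the set of all symplectic forms on $M$. Then (a) holds if and only if $M$ is diffeomorphic to a rational or ruled complex surface, not necessarily minimal. For all other $M$, (b) holds if $M$ carries a Ricci-flat K\"ahler metric, and (c) holds if it does not.
\end{corollary}

\begin{remark}
Kim and Sung \cite{KS2} proposed to recognise case (a) by the existence of an almost K\"ahler metric with positive \emph{total} scalar curvature. The proof of Corollary \ref{cor:four} confirms this criterion in the situation considered there. In dimensions $2n\ge10$ it fails, by a combination of known results. Wu \cite{Wu} constructs aspherical symplectic torus bundles over surfaces with $\hat S>0$, and we may perturb $[\omega]$ to be rational. Then $\inf E=0$ by a theorem of Evans \cite{Eva}, so \eqref{blair} gives compatible metrics of positive total scalar curvature. However, a closed aspherical manifold whose fundamental group has finite asymptotic dimension carries no metric of positive scalar curvature \cite{Yu}.
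\end{remark}

\begin{remark}
Both $\sigma(\omega)=\hat S$ and $\sigma(\omega)<\hat S$ occur beyond Theorem \ref{thm:kahler}.
\begin{enumerate}
\item[(i)] The Kodaira--Thurston manifold has $\hat S=0$, no K\"ahler metric, and compatible metrics whose scalar curvatures are constants tending to zero \cite[Example 1]{AD}. Hence $\cS(\omega)=\{f\mid\bar f<0\}$.
\item[(ii)] Let $M$ be a product of two curves of genus two, with K\"ahler form $\omega$ and a holomorphic $2$-form $\Upsilon\not\equiv0$. As in \cite{Dra}, consider the symplectic forms $\omega_t=\omega+t\re\Upsilon$. Their volumes $V_t$ tend to infinity, while $\hat S V_t$ is a negative constant. Every metric on $M$ satisfies $\int S^2\ge32\pi^2c_1^2>0$ by LeBrun \cite{LeB}. Applied to the constant scalar curvature metrics of Theorem \ref{thm:main}, this gives $\sigma(\omega_t)\le-(32\pi^2c_1^2/V_t)^{1/2}$, which is less than $\hat S$ for large $t$. So \eqref{necessary} is not sufficient in general.
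\end{enumerate}
\end{remark}

We do not compute $\sigma(\omega)$ in general. For a fixed form outside the scope of Theorem \ref{thm:kahler}, we also leave open which functions with $\sigma(\omega)\le\bar f\le\hat S$ belong to $\cS(\omega)$.

\section{The Static Problem: Rearrangements and Strict Inequalities}\label{sec:static}

The set $\cS(\omega)$ is invariant under symplectomorphisms. For $f\in C^\infty(M)$ we therefore consider the weak closure $K(f)$ in $L^2(M)$ of the set of all $f\circ\phi$, where $\phi$ is a Hamiltonian diffeomorphism. In the weak topology, $K(f)$ is compact and metrisable. It is invariant under Hamiltonian diffeomorphisms, and its elements are bounded by $\|f\|_{L^\infty}$ and have mean $\bar f$.

The following lemma could be derived from Katok's approximation of measure-preserving maps \cite{Kat}. We give a direct proof, using a minimal norm argument of the kind employed by Shnirelman \cite{Shn} for ideal fluids.

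\begin{lemma}\label{mixing}
Let $f\in C^\infty(M)$.
\begin{enumerate}
\item[(i)] Let $h\in K(f)$, and let $U\subset M$ have positive measure. The function $h_U$ obtained by replacing $h$ on $U$ with its mean over $U$ belongs to $K(f)$. In particular $\bar f\in K(f)$.
\item[(ii)] If $f$ is not constant, there are an open ball $B\subset M$ and $\delta_0>0$ such that $\bar f+h\in K(f)$ for all $h\in C_c^\infty(B)$ with $\bar h=0$ and $|h|\le\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume first that $U$ is open and connected. Among the elements of $K(f)$ which equal $h$ outside $U$, choose one of least $L^2$-norm and call it $h'$. Let $B'=\{|z|\le\rho\}\subset U$ be a ball in Darboux coordinates $z\in\mathbb C^n$. Take a smooth function $\vartheta$ with $\vartheta'<0$ on $[0,\rho^2)$ and $\vartheta=0$ on $[\rho^2,\infty)$. Then
\[
\phi_t(z)=\e^{\ii t\vartheta(|z|^2)}z
\]
defines a Hamiltonian flow supported in $B'$. Decompose $L^2(B',\mathbb C)$ into the weight spaces of the circle action $z\mapsto\e^{\ii\theta}z$. On the space of weight $l$, composition with $\phi_t$ is multiplication by $\e^{\ii lt\vartheta(|z|^2)}$. For $l\ne0$ this tends weakly to zero as $t\to\infty$, by the Riemann--Lebesgue lemma. So $h'\circ\phi_t$ converges weakly to the function obtained by averaging $h'$ over the circles in $B'$.

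This averaging is an orthogonal projection, so by minimality it fixes $h'$. In particular $h'(-z)=h'(z)$ on $B'$. The same holds for every small ball in a Darboux chart in $U$. Hence the mollifications of $h'$ with a small radial kernel are locally even about every point, and so have zero gradient. Thus $h'$ is constant on $U$. Since $h'$ and $h$ have the same mean, $h'=h_U$.

A general $U$ can be approximated in measure by connected open sets $U_j$, namely finite unions of balls joined by thin tubes. Then $h_{U_j}\to h_U$ in $L^2(M)$.

(ii) We may assume $\bar f=0$. Choose small closed balls $U_+\subset\{f>0\}$ and $U_-\subset\{f<0\}$ with $\int_{U_+\cup U_-}f\,d\mu=0$, and a ball $B$ disjoint from both. Averaging over $U_+$, $U_-$ and the rest of $M$ shows that $a_+1_{U_+}-a_-1_{U_-}\in K(f)$ for some $a_\pm>0$.

By approximation it suffices to treat step functions $h=\sum h_i1_{B_i}$ of mean zero, with disjoint sets $B_i\subset B$ of positive measure and $0<|h_i|\le\delta_0$. If $\delta_0$ is small in terms of $a_\pm$, $\mu(U_\pm)$ and $V$, there are disjoint sets $U_i\subset U_\pm$, with the sign being that of $h_i$, such that
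\[
\mu(U_i)=\frac{|h_i|\,\mu(B_i)}{a_\pm-|h_i|}.
\]
Averaging over $B_i\cup U_i$ produces the value $h_i$ on $B_i$. Having done this for all $i$, we average over $U_+\cup U_-$. This produces the value zero there, because $\bar h=0$. Hence $h\in K(f)$.
\end{proof}

\begin{lemma}\label{strict}
Let $g_0\in\cM(\omega)$ and $f\in C^\infty(M)$ satisfy $f\le S_{g_0}$ and $f\not\equiv S_{g_0}$. Then $g_0$ is a smooth limit of metrics $g\in\cM(\omega)$ with $f<S_g$.
\end{lemma}

\begin{proof}
The adjoint of the operator $P$ from Lemma \ref{expansion} is $P^*u=(\nabla^2u-u\Ric)^-$. The operator $PP^*$ is self-adjoint and elliptic, with finite-dimensional kernel $\ker P^*$. By Lemma \ref{continuation}, restriction to the nonempty open set $U=\{f<S_{g_0}\}$ is injective on $\ker P^*$. So there is $\eta\in1+C_c^\infty(U)$ orthogonal to $\ker P^*$, and we can solve $PP^*u=\eta$. With $b=P^*u$ we get $S_{g_{tb}}=S_{g_0}+t\eta+O(t^2)$. Since $\eta=1$ outside a compact subset of $U$, this exceeds $f$ everywhere for small $t>0$.
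\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Preliminaries}
We equip $L^p(M)$ and $W^{4,p}(M)$ with the $\eps$-dependent norms
\[
\|\zeta\|_X:=\sup_{x\in M}\Bigl(\eps^{-2n}\int_{B_\eps(x)}|\zeta|^p\,d\mu\Bigr)^{1/p},\qquad\|u\|_Y:=\|j_\eps u\|_{L^\infty}+\|\eps^4\nabla^4u\|_X .
\]
For fixed $\eps$ they are equivalent to the usual norms. With constants independent of small $\eps$ we have
\begin{equation}\label{resolvent}
\|\zeta\|_X\le C\|\zeta\|_{L^\infty}\qquad\text{and}\qquad\|u\|_Y\le C\|H_\eps u\|_X .
\end{equation}
The first inequality is clear, and the second is Lemma \ref{resolventlemma}.

\subsection{Global Existence and Convergence of the Flow}

\begin{proposition}\label{convergence}
Let $g_0\in\cM(\omega)$ and $A>0$. Let $f_m\in C^\infty(M)$, $m\in\mathbb N$, be uniformly bounded functions with a common mean, so that they have the same constant $\lambda$ in \eqref{problem}. Assume that $f_m\weak f_\infty$ in $L^2(M)$, where
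\[
f_\infty\in C^\infty(M)\qquad\text{and}\qquad f_\infty+\lambda<S_{g_0}.
\]
Then for all small $\eps>0$ and all $m\ge m(\eps)$, the flow \eqref{flow} with $f=f_m$ exists for all $t\ge0$ and converges in $W^{4,p}(M)$ to a smooth positive function $u_\infty$. It satisfies
\[
S_{g[u_\infty]}=f_m+\lambda\qquad\text{and}\qquad|g[u_\infty]-g_0|\le C\eps^2,
\]
with $C$ independent of $\eps$ and $m$.
\end{proposition}

\begin{proof}
{\bf Step 1 (Initial value).} Put $\beta:=S_{g_0}-f_\infty-\lambda$ and $\kappa:=\frac14\min\beta>0$. By \eqref{resolvent} we have $\|u_0\|_Y\le C$, uniformly in $\eps$ and $m$. Moreover
\[
u_0=\beta-\eps^4H_\eps^{-1}L\beta+H_\eps^{-1}(f_\infty-f_m).
\]
The second term is bounded by $C\eps^4$, again by \eqref{resolvent}. For fixed $\eps$ the third tends to zero uniformly as $m\to\infty$, because $f_m\weak f_\infty$ in $L^p$ and $H_\eps^{-1}\colon L^p\to C^0$ is compact. Thus $u_0\ge2\kappa$ for small $\eps$ and $m\ge m(\eps)$.

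Consequently there is $R$, independent of $\eps$ and $m$, such that $j_\eps u$ takes its values in $\mathcal Y_R$ for all $u$ in the ball $\mathcal B:=\{\|u-u_0\|_Y\le\kappa\}$.

{\bf Step 2 (Global existence).} Let $\mathcal T:=H_\eps^{-1}\mathcal E$. By Proposition \ref{properties} and \eqref{resolvent},
\[
\|\mathcal T(u)\|_Y\le C\eps,\qquad\|\mathcal T(u)-\mathcal T(u')\|_Y\le C\eps\|u-u'\|_Y\qquad\text{for }u,u'\in\mathcal B .
\]
We take $\eps$ so small that $C\eps\le\frac12\min\{1,\kappa\}$. By \eqref{key}, the flow is the ordinary differential equation
\[
\partial_tu=u_0-u+\mathcal T(u)
\]
in $W^{4,p}(M)$, whose right hand side is Lipschitz on $\mathcal B$. As long as the solution lies in $\mathcal B$, we have
\[
\|u(t)-u_0\|_Y=\Bigl\|\int_0^t\e^{s-t}\mathcal T(u(s))\,ds\Bigr\|_Y\le\frac\kappa2 .
\]
So it never reaches $\partial\mathcal B$ and exists for all time.

{\bf Step 3 (Convergence).} For $\tau>0$, the function $d(t)=\|u(t+\tau)-u(t)\|_Y$ satisfies $\e^td(t)\le d(0)+\frac12\int_0^t\e^sd(s)\,ds$. Gronwall's inequality gives $d(t)\le\kappa\e^{-t/2}$. Hence $u(t)$ converges to a stationary point $u_\infty\in\mathcal B$, and $S_{g[u_\infty]}=f_m+\lambda$. The bound $|b(u_\infty)|\le C\eps^2$ follows from \eqref{w1} and \eqref{ansatz}.

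{\bf Step 4 (Regularity).} We have $u_\infty\in W^{4,p}\subset C^{3,\alpha}$ with $\alpha=1-2n/p$. By \eqref{key},
\[
Lu_\infty-\eps\bigl\langle G_\eps(x,j_\eps u_\infty),\nabla^4u_\infty\bigr\rangle
\]
is a smooth function of $(x,j_\eps u_\infty)$. Since $G_\eps$ is uniformly bounded, this is an elliptic equation for small $\eps$. If $u_\infty\in C^{l,\alpha}$ with $l\ge3$, its coefficients and right hand side are in $C^{l-3,\alpha}$, and elliptic regularity \cite{ADN} gives $u_\infty\in C^{l+1,\alpha}$. By induction $u_\infty$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $A>A_0(\omega)$ we have $\bar f+\lambda=\hat S-A/V<\sigma(\omega)$. Choose $g_0\in\cM(\omega)$ with $\bar f+\lambda<S_{g_0}$. By Lemma \ref{mixing}(i) there are Hamiltonian diffeomorphisms $\phi_m$ with $f\circ\phi_m\weak\bar f$. Proposition \ref{convergence} yields $m$ and $g'\in\cM(\omega)$ with $S_{g'}=f\circ\phi_m+\lambda$. Then $g=(\phi_m^{-1})^*g'$ lies in $\cM(\omega)$ and satisfies $S_g=f+\lambda$, and $E(g)=A$ by \eqref{blair}. The second formulation is the choice $A=V(\hat S-\bar f)$, for which $\lambda=0$.
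\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
By a theorem of Gromov \cite{Gro} (see also \cite{Bam}), a continuous lower bound for the scalar curvature persists when smooth metrics converge uniformly to a smooth metric. This proves that $f\le S_{g_0}$ is necessary. Conversely, let $f\le S_{g_0}$. If $f\equiv S_{g_0}$, there is nothing to prove. Otherwise we may assume $f<S_{g_0}$, by Lemma \ref{strict}. Apply Proposition \ref{convergence} with $f_m=f$ and $A=V(\hat S-\bar f)$, and let $\eps\to0$.
\end{proof}

\subsection{The Case of Zero Energy}
Oscillations cost energy, so for $A=0$ we replace them by K\"ahler potentials.

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
Let $g_0\in\cM(\omega)$ be K\"ahler with $S_{g_0}\equiv\hat S$. Then $\sigma(\omega)=\hat S$, so Theorem \ref{thm:main} covers $A>0$. It remains to treat a nonconstant $f$ with $\bar f=\hat S$.

{\bf Step 1 (Potentials).} For $u\in W^{4,p}(M)$ small in $C^3$, let $\omega_u=\omega+\ii\partial\bar\partial u$. The scalar curvature of this K\"ahler form is
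\[
S(\omega_u)=\langle q(x,\nabla^2u),\nabla^4u\rangle+q_0(x,\nabla^2u,\nabla^3u)
\]
with smooth $q,q_0$. As $S_{g_0}$ is constant, the linearisation at $u=0$ is $-L$, the negative of the Lichnerowicz operator (see \cite{LS}). Write $S(\omega_u)=\hat S-Lu+N(u)$. Applying the product rule to $\langle q(x,\nabla^2u)-q(x,0),\nabla^4u\rangle$, we see that
\[
N(u)=\Div N_1(x,y)+N_0(x,y),\qquad y=(\nabla^2u,\nabla^3u),
\]
with smooth $N_i$ satisfying $|N_i|\le C|y|^2$. So $N$ is continuous from the $C^3$-topology to $W^{-1,p}$, and
\begin{equation}\label{Nest}
\|N(u)\|_{L^p}\le C\|u\|_{C^3}\|u\|_{W^{4,p}},\qquad\|N(u)\|_{W^{-1,p}}\le C\|u\|_{C^3}\|u\|_{W^{3,p}}.
\end{equation}

Following Moser \cite{Mos}, define $X_t$ by $\iota_{X_t}\omega_{tu}=-\re(\ii\bar\partial u)$, and let $\Psi_u$ be the inverse of its time-one map. Then $\Psi_u^*\omega=\omega_u$ and $\Psi_0=\mathrm{id}$. The map $u\mapsto\Psi_u$ is continuous from $C^3$ to the group of $C^1$-diffeomorphisms, and $\Psi_u\in C^{l-2}$ if $u\in C^l$, $l\ge3$.

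{\bf Step 2 (The kernel of $L$).} Let $\cK=\ker L$, let $\cK_0\subset\cK$ be the subspace of functions of mean zero, and let $\Pi,\Pi_0$ be the $L^2$-projections onto these spaces. Since $\Ric^-=0$, we have $\cK=\ker P^*$, and $\cK$ contains the constants. By Lemma \ref{continuation}, the Hamiltonian vector field $X_a$ of a nonzero $a\in\cK_0$ does not vanish on any open set.

Let $B$ be the ball from Lemma \ref{mixing}(ii). We can pick, one after another, distinct points $x_i\in B$ and covectors $\xi_i$ at $x_i$ such that the functionals $a\mapsto\xi_i(X_a)$ form a basis of $\cK_0^*$. Take $h\in C^\infty_c(B)$ with $dh(x_i)=\xi_i$. By Lemma \ref{continuation} we can achieve $\Pi h=0$ by changing $h$ in a smaller ball which avoids the $x_i$. The Poisson bracket $\{a,h\}$ is then nonzero for all $a\in\cK_0\setminus\{0\}$.

Let $\theta_a$ be the time-one map of the Hamiltonian $\{a,h\}$, and let $\Lambda\colon\cK_0\to\cK_0$ be the derivative of $a\mapsto\Pi_0(h\circ\theta_a)$ at $a=0$. Up to a sign convention,
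\[
\langle\Lambda a,a\rangle_{L^2}=\int_M\{h,\{a,h\}\}\,a\,d\mu=\int_M\{a,h\}^2\,d\mu,
\]
so $\Lambda$ is invertible. Fix $r>0$ with
\begin{equation}\label{degree}
|a-\Lambda^{-1}\Pi_0(h\circ\theta_a)|\le r/2\qquad\text{for }|a|\le r .
\end{equation}

{\bf Step 3 (Mixing).} For $R>0$ and small $\delta>0$, the set
\[
\mathcal C:=\{(u,a)\in W^{4,p}(M)\times\cK_0\mid\|u\|_{W^{4,p}}\le R,\ \|u\|_{W^{3,p}}\le R\delta,\ |a|\le r\}
\]
is convex and compact in $C^3(M)\times\cK_0$. Below, the symbol $o(\cdot)$ refers to $\delta\to0$ with $R$ fixed, uniformly on $\mathcal C$. By interpolation, $\|u\|_{C^3}=o(1)$.

Lemma \ref{mixing}(ii) provides Hamiltonian diffeomorphisms $\phi_m$, depending on $\delta$, such that $\zeta_m:=(f-\hat S)\circ\phi_m-\delta h$ tends to zero weakly-$*$ in $L^\infty$. We claim that $\zeta_m\circ\Theta\to0$ in $W^{-1,p}$, uniformly for the maps $\Theta=\theta_a\circ\Psi_u$ with $(u,a)\in\mathcal C$. Indeed,
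\[
\int_M(\zeta_m\circ\Theta)\,\eta\,d\mu=\int_M\zeta_m\,(\eta\circ\Theta^{-1})\operatorname{Jac}(\Theta^{-1})\,d\mu .
\]
The maps $\Theta$ form a compact set of $C^1$-diffeomorphisms, and the unit ball of $W^{1,p'}$ is precompact in $L^1$. So for $\eta$ in this ball, the functions tested against $\zeta_m$ form a precompact subset of $L^1$. On such a set weak-$*$ convergence is uniform, which proves the claim.

Fix $m=m(\delta)$ with $\|\zeta_m\circ\Theta\|_{W^{-1,p}}\le\delta^2$ on $\mathcal C$, and put
\[
\Xi(u,a):=(f-\hat S)\circ\phi_m\circ\theta_a\circ\Psi_u-N(u).
\]
Using \eqref{Nest} and the fact that $\Psi_u\to\mathrm{id}$, we obtain
\begin{equation}\label{Xi}
\|\Xi(u,a)\|_{L^p}\le V^{1/p}\|f-\hat S\|_{L^\infty}+o(1),\qquad\|\Xi(u,a)-\delta\,h\circ\theta_a\|_{W^{-1,p}}=o(\delta).
\end{equation}

{\bf Step 4 (Fixed point).} Let $\mathsf G$ be the Green operator of $L$, so that $L\mathsf G=1-\Pi$. It is bounded from $L^p$ to $W^{4,p}$ and from $W^{-1,p}$ to $W^{3,p}$. Choose first $R$ large and then $\delta$ small. By \eqref{degree} and \eqref{Xi}, the map
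\[
(u,a)\longmapsto\bigl(-\mathsf G\,\Xi(u,a),\ a-\delta^{-1}\Lambda^{-1}\Pi_0\Xi(u,a)\bigr)
\]
sends $\mathcal C$ to itself. It is continuous with values in $W^{3,p}\times\cK_0$, and on the compact set $\mathcal C$ this topology agrees with that of $C^3\times\cK_0$. Schauder's theorem gives a fixed point $(u,a)$. There $\Pi_0\Xi=0$, so $Lu+\Xi$ is constant. In other words,
\[
S(\omega_u)=f\circ\Phi+\gamma,\qquad\Phi:=\phi_m\circ\theta_a\circ\Psi_u,\quad\gamma\in\R .
\]
If $u\in C^{l,\alpha}$ with $l\ge3$, then $f\circ\Phi\in C^{l-2}$ and $q,q_0\in C^{l-3,\alpha}$, so $u\in C^{l+1,\alpha}$. Hence $u$ and $\Phi$ are smooth. Since $\Phi^*\omega=\omega_u$, both $S(\omega_u)$ and $f\circ\Phi$ have mean $\hat S$ with respect to $\omega_u^n$, and so $\gamma=0$. The image of the K\"ahler structure $(\omega_u,J_0)$ under $\Phi$ has K\"ahler form $\omega$ and scalar curvature $f$.
\end{proof}

\subsection{The Trichotomy}
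We use the following scaling property: if $g\in\cM(\omega)$ and $S_g=tf$ with $t>0$, then $tg\in\cM(t\omega)$ and $S_{tg}=f$.

\begin{proof}[Proof of Corollary \ref{cor:scaling}]
Necessity follows from \eqref{blair}. If $\bar f<0$, then $t\bar f<\sigma(\omega)\le\hat S$ for large $t$. By Theorem \ref{thm:main}, $tf$ is the scalar curvature of a compatible metric of positive energy, which we rescale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
Let $\omega\in\Omega$, and let $f$ be somewhere negative. Choose a positive volume form $\nu$ of total volume $V$ with $\int_Mf\nu<0$. By Moser's theorem \cite{Mos}, $\nu$ is the volume form of $\omega'=\phi^*\omega$ for a diffeomorphism $\phi$ isotopic to the identity. For large $t$, Theorem \ref{thm:main} gives $tf\in\cS(\omega')$. Hence $f\in\cS(t\omega')\subset\cS(\Omega)$.

If $\sigma(\omega)>0$ for some $\omega\in\Omega$, then every $f$ satisfies $t\bar f<\sigma(\omega)$ for small $t>0$, and (a) holds. Otherwise Lemma \ref{strict}, applied to the zero function, shows that a nonnegative element of $\cS(\Omega)$ vanishes identically. Then (b) or (c) holds, according to whether $0\in\cS(\Omega)$.
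\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
A closed symplectic four-manifold with $c_1\cdot[\omega]>0$ is rational or ruled \cite{Liu,OO}. By \eqref{blair}, this applies whenever a compatible metric has positive total scalar curvature, and in particular in case (a). Conversely, rational and ruled surfaces carry K\"ahler metrics of positive scalar curvature (see \cite{Bro}), so they are in case (a).

Now suppose that $M$ is neither rational nor ruled, so that $\hat S\le0$ for all $\omega\in\Omega$. By \eqref{blair}, a scalar-flat compatible metric is K\"ahler. By the classification of surfaces it has a nonzero pluricanonical section. This section is parallel by the Bochner formula, so the metric is Ricci-flat. Thus $0\in\cS(\Omega)$ exactly if $M$ carries a Ricci-flat K\"ahler metric.
\end{proof}

\section{Appendix}

Here we prove the two linear statements used above. The metric $g_0\in\cM(\omega)$ is fixed.

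\begin{lemma}\label{resolventlemma}
There are $\eps_0,C>0$ such that $\|u\|_Y\le C\|H_\eps u\|_X$ for all $\eps\le\eps_0$ and $u\in W^{4,p}(M)$.
\end{lemma}

\begin{proof}
In normal coordinates of the metric $\eps^{-2}g_0$, the coefficients of $H_\eps$ converge smoothly on bounded sets to those of $1+\frac12\Delta^2$ as $\eps\to0$, uniformly in the centre. Interior $L^p$-estimates \cite{ADN} and the Sobolev embedding on unit balls therefore give
\[
\|u\|_Y\le C\bigl(\|H_\eps u\|_X+\|u\|_{L^\infty}\bigr).
\]
If the lemma were false, there would be $\eps_m\to0$, functions $u_m$ and points $x_m$ with $\|u_m\|_{L^\infty}=|u_m(x_m)|=1$ and $\|H_{\eps_m}u_m\|_X\to0$. In the rescaled coordinates at $x_m$, a subsequence converges locally uniformly to a bounded function $u$ on $\R^{2n}$ with $|u(0)|=1$ and $u+\frac12\Delta^2u=0$. Its Fourier transform is annihilated by $1+\frac12|\xi|^4$, so $u=0$, a contradiction.
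\end{proof}

\begin{lemma}\label{continuation}
If $u\in C^\infty(M)$ satisfies $(\nabla^2u-u\Ric)^-=0$ and vanishes on a nonempty open set, then $u\equiv0$.
\end{lemma}

\begin{proof}
A symmetric $3$-tensor $T$ with $T(\cdot,J_0\cdot,J_0\cdot)=T$ vanishes. Indeed, moving $J_0$ from one slot to another changes the sign, so
\[
T(J_0X,Y,Z)=-T(X,J_0Y,Z)=T(X,Y,J_0Z)=-T(J_0X,Y,Z).
\]
Hence $|T|\le C|T-T(\cdot,J_0\cdot,J_0\cdot)|$ for all symmetric $3$-tensors. The tensor $\nabla^3u$ is symmetric up to an error bounded by $C|\nabla u|$. Differentiating the equation, we thus obtain
\[
|\nabla^3u|\le C\bigl(|u|+|\nabla u|+|\nabla^2u|\bigr).
\]
Gronwall's inequality for $(u,\nabla u,\nabla^2u)$ along paths starting in the open set completes the proof.
\end{proof}

\end{document}
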